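\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kb}{\overline{\mathcal{K}}}
\newcommand{\Bal}{\mathcal{B}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An infinite equilibrium problem for the eigenvalues of Toeplitz
matrices with analytic symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

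\begin{document}
\maketitle

\begin{abstract}
We study large Toeplitz matrices whose symbol is analytic on the unit circle.
To the largest annulus $r<|z|<R$ in which the symbol is meromorphic we attach a
vector equilibrium problem, which has infinitely many components unless the
symbol is rational. We find its solution and prove that it is unique. When
$0<r<R<\infty$ the minimal energy is $\frac12\log(R/r)$. The solution gives the
limiting eigenvalue distribution whenever that limit exists. The limit exists
for all symbols meromorphic in $\C\setminus\{0\}$, and almost surely after an
arbitrarily small random perturbation of any analytic symbol, but it does not
always exist. This removes the assumption of rationality from a theorem of
Delvaux and Duits \cite{DD}.
\end{abstract}

\section{Introduction}

Let $f(z)=\sum_{j\in\Z}f_jz^j$ be holomorphic in a neighborhood of the unit
circle $\T$. The \emph{Toeplitz matrix} of size $n$ with \emph{symbol} $f$ is
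\[
T_n(f)=(f_{i-j})_{i,j=1}^n .
\]
We ask how its eigenvalues are distributed as $n\to\infty$. As is customary, we
exclude triangular matrices and matrices that split into smaller Toeplitz
matrices. That is, we assume throughout that
\begin{equation}\label{standing}
f_j\neq0\text{ for some $j>0$ and for some $j<0$},\qquad
\gcd\{j\mid f_j\ne0\}=1 .
\end{equation}

We begin with the known results. For a Laurent polynomial $f$, Schmidt and
Spitzer \cite{SS} proved that the eigenvalues accumulate on a curve $\Gamma_0$,
on which two consecutive roots of $f(z)=\lam$ have the same modulus. Hirschman
\cite{Hi} found the limiting distribution, and Ullman \cite{U1} showed that
$\Gamma_0$ is connected. Day \cite{Day} treated rational symbols, for which the
limit can have point masses. Duits and Kuijlaars \cite{DK} characterized
Hirschman's measure by an equilibrium problem for finitely many measures on
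curves $\Gamma_k$. Delvaux and Duits \cite{DD} did the same for rational
symbols, where attracting point charges enter the energy.

Later work has mainly concerned banded block matrices. Delvaux \cite{De}
obtained an equilibrium problem for these, and for an arbitrary algebraic curve.
See \cite{KSB} for recent results on their limiting spectra. Hardy and Kuijlaars
\cite{HK} gave a general existence and uniqueness theory for problems with
finitely many measures. All these equilibrium problems for Toeplitz matrices
come from an algebraic equation with finitely many roots.

Less is known about analytic symbols that are not rational. Ullman \cite{U2}
studied the case where the Laurent series is infinite in one direction only. In
the physics literature, Wang, Song and Wang \cite{WSW} expressed the potential
of the limiting distribution as the minimum of a Ronkin function. For
exponentially decaying entries, Gu, Fu, Hu and Wang \cite{GFHW} take this
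minimum over a restricted domain and compare the outcome with numerical
spectra. Formula \eqref{def:u} below is of this type.

The aim of this paper is to extend the theorem of \cite{DD} to every analytic
symbol, with no condition on its growth or its singularities. There are then
infinitely many sets $\Gamma_k$, which may have interior points, and Day's
determinant formula is no longer available. We deal with scalar symbols only.
The results are stated in the next section.

\section{Statement of results}

\subsection{Auxiliary definitions}

Let $\An=\{r<|z|<R\}$, with $0\le r<1<R\le\infty$, be the largest annulus to
which $f$ has a meromorphic continuation. Write $f=A/B$, where $A$ and $B$ are
holomorphic in $\An$ and have no common zeros. After multiplying both by a
monomial, we may assume that $B$ has winding number $0$ along $\T$ and that
$\log|B|$ has mean $0$ on $\T$. Put
\[
A_\lam=A-\lam B\quad(\lam\in\C),\qquad A_\infty=B .
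\]
For $\lam\in\Cb=\C\cup\{\infty\}$ and $\log r<t<\log R$, let $W(\lam,t)$ be the
winding number of $A_\lam$ along $|z|=e^t$. It is defined when $A_\lam$ has no
zero on this circle, and it is non-decreasing in $t$. For $k\in\Z$ let
\[
t_k(\lam)=\inf\{t\mid W(\lam,t)\ge k\}\in[\log r,\log R],
\]
where $\inf\emptyset=\log R$. Thus the roots of $f(z)=\lam$ in $\An$, ordered by
modulus, can be labeled $z_k(\lam)$ so that $t_k=\log|z_k|$. For an index that
is not used, $t_k$ equals $\log r$ or $\log R$. Define
\[
\Gamma_k=\{\lam\in\Cb\mid t_k(\lam)=t_{k+1}(\lam)\},\qquad
\Omega_k=\Cb\setminus\Gamma_k=\{\lam\mid W(\lam,t)=k\text{ for some }t\}.
\]
For rational $f$, our $z_k$ is the root $z_{q+k}$ of \cite{DD}, and
$\Gamma_k\cap\C$ is the curve $\Gamma_k$ of that paper.

\begin{definition}
If $f$ is meromorphic in the whole disk $|z|<1$, let $q$ be the number of its
poles there, let $\lam_1=f(0)\in\Cb$, and let $k_1$ be the multiplicity with
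which this value is taken at $0$. Otherwise put $q=\infty$. Define $p$,
$\lam_2=f(\infty)$ and $k_2$ in the same way from the disk $1<|z|\le\infty$. Let
\[
\K=\{k\in\Z\mid -q<k<p\},\qquad \Kb=\{k\in\Z\mid -q\le k\le p\}.
\]
\end{definition}

By \eqref{standing} we have $p,q\ge1$, so $0\in\K$. The set $\K$ is finite
exactly when $f$ is rational. By the argument principle,
\begin{equation}\label{ends}
\begin{aligned}
&\text{if }q<\infty:&&
W(\lam,-\infty)=-q\ \text{ for }\lam\ne\lam_1,&&W(\lam_1,-\infty)=-q+k_1,\\
&\text{if }p<\infty:&&
W(\lam,+\infty)=p\ \text{ for }\lam\ne\lam_2,&&W(\lam_2,+\infty)=p-k_2 .
\end{aligned}
\end{equation}
The following weights are those of \cite{DD}. For $k\in\Kb$ let
\[
\tau_k=\Big(1-\frac{q+k}{k_1}\Big)_+\delta_{\lam_1}
+\Big(1-\frac{p-k}{k_2}\Big)_+\delta_{\lam_2},\qquad m_k=1-\|\tau_k\|,
\]
where $\|\cdot\|$ is the total variation norm. For $k\in\K$ let
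\[
s_k=\tau_{k-1}-2\tau_k+\tau_{k+1}
=\frac{\chi_{k=-q+k_1}}{k_1}\,\delta_{\lam_1}
+\frac{\chi_{k=p-k_2}}{k_2}\,\delta_{\lam_2}.
\]
The terms with $\lam_1$ are omitted if $q=\infty$, and those with $\lam_2$ if
$p=\infty$. By \eqref{ends}, $\tau_k$ is supported in $\Gamma_k$ and $s_k$ in
$\Omega_k$. At finite ends of $\Kb$ we have $\tau_{-q}=\delta_{\lam_1}$ and
$\tau_p=\delta_{\lam_2}$. For $k\in\K$ we have $m_k>0$. Indeed, the only other
possibility is $k_1=k_2=p+q<\infty$, and then $f$ is a function of $z^{p+q}$,
contrary to \eqref{standing}.

\begin{definition}
For $\lam\in\C$ and $k\in\Z$ put
\begin{equation}\label{def:u}
M(\lam,t)=\frac1{2\pi}\int_0^{2\pi}\log|A_\lam(e^{t+i\theta})|\,d\theta,\qquad
u_k(\lam)=\inf_{\log r<t<\log R}\big(M(\lam,t)-kt\big).
\end{equation}
For $k\in\Kb$, let $\sigma_k$ be the probability measure on $\Cb$ whose
restriction to $\C$ is $\frac1{2\pi}\Delta u_k$, and let
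\[
\mu_k=\sigma_k-\tau_k .
\]
\end{definition}

Lemma~\ref{lem:u} shows that $\sigma_k$ exists, and that $\mu_{-q}$ and $\mu_p$
vanish when these indices are finite.

\subsection{The equilibrium problem}

Following \cite{HK} we work on the Riemann sphere. Potentials and energies are
\[
U^\nu(x)=\int\log\frac{\sqrt{1+|x|^2}\sqrt{1+|y|^2}}{|x-y|}\,d\nu(y),\qquad
I(\nu,\nu')=\int U^\nu d\nu',\qquad I(\nu)=I(\nu,\nu).
\]
The kernel is non-negative, and the normalized spherical area $\omega$ has
constant potential. A vector $\vec\nu=(\nu_k)$, indexed by a subset of $\K$, is
\emph{admissible} if each $\nu_k$ is a positive measure on $\Gamma_k$ with mass
$m_k$ and finite energy.

For $N\ge1$ let $\K_N=\{k\in\K\mid |k|<N\}$. On admissible vectors indexed by
$\K_N$ we consider the \emph{truncated energy}
\begin{equation}\label{def:JN}
J_N(\vec\nu)=\sum_{k\in\K_N}I(\nu_k)-\sum_{k,\,k+1\in\K_N}I(\nu_k,\nu_{k+1})
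-\sum_{k\in\K_N}I(\nu_k,s_k).
\end{equation}
If $r>0$ and $R<\infty$, then $\K=\Z$, $m_k=1$ and $s_k=0$. In that case we
regroup the terms and define the \emph{total energy}
\begin{equation}\label{def:J}
J(\vec\nu)=\frac12\sum_{k\in\Z}I(\nu_k-\nu_{k-1})\in[0,\infty].
\end{equation}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $f$ be holomorphic near $\T$ and satisfy \eqref{standing}. Put
$\vec\mu=(\mu_k)_{k\in\K}$.
\begin{itemize}
\item[(a)] For $k\in\K$ the set $\Gamma_k$ is compact and connected in $\Cb$
and has more than one point. The measure $\mu_k$ is positive, is supported on
$\Gamma_k$, has mass $m_k$, and gives no mass to polar sets.
\item[(b)] There are real constants $l_k$ such that
\begin{equation}\label{EL}
2U^{\mu_k}=U^{\mu_{k-1}}+U^{\mu_{k+1}}+U^{s_k}+l_k
\quad\text{on }\Gamma_k,\qquad k\in\K .
\end{equation}
No other vector of positive measures on the sets $\Gamma_k$, with masses $m_k$,
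satisfies \eqref{EL} for any choice of the constants.
\item[(c)] For every $N$ the functional $J_N$ has a unique admissible minimizer
$\vec\nu^{\,N}$, and
\[
\|\nu^N_k-\mu_k\|\le C\,\frac{1+|k|}{N},\qquad k\in\K_N,
\]
where $C$ depends only on $f$. If $p,q\le N$, then $\vec\nu^{\,N}=\vec\mu$.
\item[(d)] If $r>0$ and $R<\infty$, then $\vec\mu$ is the unique admissible
minimizer of $J$, and
\[
J(\vec\mu)=\frac12\log\frac Rr .
\]
\end{itemize}
\end{theorem}

So in all cases $\vec\mu$ is the only solution of the Euler--Lagrange system,
and it is the limit of the minimizers of the truncated problems. Part (b) needs
no condition on the behavior of the measures as $|k|\to\infty$. The order $1/N$
in (c) cannot be improved, see Example~\ref{ex:lem}.

\begin{remark}
Let $f$ be rational and $N\ge\max(p,q)$. Since $2m_k-m_{k-1}-m_{k+1}=\|s_k\|$,
the terms $\int\log(1+|x|^2)\,d\nu_k$ cancel in \eqref{def:JN}. Hence $J_N$ is
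the functional of \cite{DD} up to an additive constant, and we recover the main
theorem of that paper.
\end{remark}

\subsection{The measures $\mu_k$ and the generalized eigenvalues}

As in \cite{DK,DD}, put
\[
P_{k,n}(\lam)=\det T_n\big(z^{-k}(f(z)-\lam)\big),
\]
and let $\mathrm{sp}_kT_n(f)\subset\C$ be the zero set of this polynomial. If
$P_{k,n}\not\equiv0$, let $\sigma_{k,n}$ be the probability measure that gives
mass $1/n$ to each zero, counted with multiplicity, and the remaining mass to
$\infty$. Thus $\sigma_{0,n}$ is the normalized eigenvalue counting measure of
$T_n(f)$. Weak convergence refers to continuous test functions on $\Cb$. The set
$\liminf\mathrm{sp}_kT_n(f)$ consists of the limits in $\C$ of sequences
$\lam_n\in\mathrm{sp}_kT_n(f)$, and $\limsup\mathrm{sp}_kT_n(f)$ consists of
their subsequential limits.

\begin{theorem}\label{thm:eig}
Let $f$ be as in Theorem~\ref{thm:main} and let $k\in\K$.
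\begin{itemize}
\item[(a)] We have $\limsup\mathrm{sp}_kT_n(f)\subset\Gamma_k$ and
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\frac1n\log|P_{k,n}(\lam)|=u_k(\lam)
\quad\text{for almost every }\lam\in\C .
\end{equation}
If the sequence $(\sigma_{k,n})_n$ converges weakly, then its limit is
$\sigma_k=\mu_k+\tau_k$.
\item[(b)] If $f$ is meromorphic in $\C\setminus\{0\}$, then $\Gamma_k$ has area
zero. Whenever $\Gamma_k$ has area zero, $\sigma_{k,n}\to\sigma_k$ weakly and
\[
\liminf_{n\to\infty}\mathrm{sp}_kT_n(f)=\limsup_{n\to\infty}\mathrm{sp}_kT_n(f)
=\Gamma_k\cap\C .
\]
\item[(c)] Let $\eps_j>0$, $j\in\Z$, satisfy $\eps_j^{1/j}\to1/R$ and
$\eps_{-j}^{1/j}\to r$ as $j\to+\infty$. Let $\xi_j$ be independent and
uniformly distributed in the unit disk, and put
\[
\tilde f(z)=f(z)+\sum_{j\in\Z}\eps_j\xi_jz^j .
\]
Then almost surely $\sigma_{k,n}(\tilde f)\to\sigma_k(\tilde f)$ weakly for all
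$k\in\K(\tilde f)$.
\end{itemize}
\end{theorem}

Part (b) covers, for instance, all Toeplitz matrices whose entries decay faster
than exponentially away from the diagonal. In (c) the perturbed matrices are
still Toeplitz, and their symbol does not depend on $n$. Without the
perturbation the limit may fail to exist, see Example~\ref{ex:lem}.

If $f_j=0$ for all sufficiently negative $j$, then $P_{k,n}$ is, up to a simple
factor, a Hankel determinant of fixed order in the Taylor coefficients of
$1/(f-\lam)$. In that case \eqref{limsup} comes down to a classical theorem of
Hadamard \cite{Ha}; compare \cite{U2}.

\subsection{Organization of the rest of the paper}

In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}. We write \eqref{EL}
as a system of balayage equations, iterate it along the paths of a simple random
walk on the indices, and show that one path gives a strict contraction.
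Theorem~\ref{thm:eig} is proved in Section~\ref{sec:eig}, and
Section~\ref{sec:ex} contains two examples.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The sets $\Gamma_k$ and the functions $u_k$}

Let $E$ be the set of $\lam\in\Cb$ such that $t_k(\lam)=\pm\infty$ for some
integer $k$ with $-q<k\le p$. Let $Z$ be the set of $\lam\in\Cb$ for which
$A_\lam$ has a multiple zero, or two zeros of the same modulus.

\begin{lemma}\label{lem:EZ}
The functions $t_k:\Cb\to[\log r,\log R]$ are continuous, and the sets
$\Omega_k$, $k\in\Kb$, form an open cover of $\Cb$. The set $E$ has at most four
points, and $Z$ has area zero.
\end{lemma}

\begin{proof}
For given $\lam_0$, the number $W(\lam_0,t)$ is defined for a dense set of $t$,
and for each such $t$ the function $W(\cdot,t)$ is constant near $\lam_0$. We
have $t_k<t$ where $W(\cdot,t)\ge k$, and $t_k>t$ where $W(\cdot,t)<k$. This
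gives the continuity. The sets $\Omega_k$ cover $\Cb$ because $W$ takes its
values in $\Kb$, by \eqref{ends}.

Suppose that $t_k(\lam)=+\infty$ with $k\le p$. Then $R=\infty$ and
$W(\lam,\cdot)<k$. If $p<\infty$, this forces $\lam=\lam_2$. If $p=\infty$, then
$f$ is not meromorphic at $\infty$ and takes the value $\lam$ only finitely often
near $\infty$. By Picard's theorem there are at most two such values. The case
$t_k(\lam)=-\infty$ is symmetric.

The critical values of $f$ form a countable set. Cover the points of $\An$ that
are neither poles nor critical points by countably many disks on which $f$ is
holomorphic and univalent. Let $g_1,g_2$ be two of the resulting inverse
branches, and let $V$ be a component of their common domain. The set
$\{|g_1|=|g_2|\}\cap V$ has area zero unless $g_2=cg_1$ on $V$ with $|c|=1$. In
the latter case $f(cz)=f(z)$ in $\An$, so $c=1$ by \eqref{standing}, and the two
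branches give the same root. Hence $Z$ has area zero.
\end{proof}

Local statements at $\lam=\infty$ are to be read in the coordinate $1/\lam$, with
$A_\lam$ replaced by $A/\lam-B$ and $u_k$ by $u_k-\log|\lam|$. The arguments are
the same in both coordinates.

\begin{lemma}\label{lem:u}
At every $\lam\in\C$ where $t_k$ is finite, $u_{k-1}$ and $u_k$ are finite and
\begin{equation}\label{diff}
u_{k-1}-u_k=t_k .
\end{equation}
For $k\in\Kb$ the function $u_k$ is subharmonic, $\sigma_k$ is a well-defined
probability measure supported on $\Gamma_k$, and
\begin{equation}\label{pot}
U^{\sigma_k}(\lam)=\tfrac12\log(1+|\lam|^2)-u_k(\lam)+\mathrm{const}.
\end{equation}
In particular $\sigma_{-q}=\delta_{\lam_1}$ if $q<\infty$, and
$\sigma_p=\delta_{\lam_2}$ if $p<\infty$.
\end{lemma}

\begin{proof}
By Jensen's formula, $M(\lam,\cdot)$ is convex and piecewise linear with slope
$W(\lam,\cdot)$. So if $t_k$ is finite, the infima defining $u_{k-1}$ and $u_k$
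are both taken at $t=t_k$. (If $t_k$ is an endpoint of the interval, then
$M(\lam,\cdot)$ is linear near it and we take the limit.) This proves
\eqref{diff}, and shows that $u_k$ is finite on $\C\setminus E$ for $k\in\Kb$.

The function $M(\lam,\operatorname{Re}\zeta)-k\operatorname{Re}\zeta$ is
plurisubharmonic in $(\lam,\zeta)$ on the product of $\C$ and a vertical strip,
and it does not depend on $\operatorname{Im}\zeta$. By Kiselman's minimum
principle \cite{Ki}, the infimum over $\zeta$ of such a function is subharmonic
in $\lam$ or identically $-\infty$. Thus $u_k$ is subharmonic in $\C$, and
likewise $u_k-\log|\lam|$ is subharmonic near $\infty$. Their Riesz measures fit
together to a probability measure $\sigma_k$ on $\Cb$, and \eqref{pot} is the
Riesz representation.

On $\Omega_k\cap\C$ we have $u_k=\log|G_k|$, where
\begin{equation}\label{G}
G_k(\lam)=\exp\Big(\frac1{2\pi i}\oint_{|z|=e^t}
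\log\big(z^{-k}A_\lam(z)\big)\frac{dz}z\Big),\qquad t_k(\lam)<t<t_{k+1}(\lam).
\end{equation}
This expression depends neither on $t$ nor on the continuous branch of the
logarithm. So $G_k$ is single-valued, holomorphic and free of zeros. With the
same argument at $\infty$ we get $\sigma_k(\Omega_k)=0$. Finally,
$\Gamma_{-q}=\{\lam_1\}$ and $\Gamma_p=\{\lam_2\}$ by \eqref{ends}.
\end{proof}

\begin{lemma}\label{lem:cont}
For $k\in\K$ we have $\partial\Gamma_k\subset\supp\sigma_k$. The set $\Gamma_k$
is connected and has more than one point.
\end{lemma}

\begin{proof}
Let $x\in\Gamma_k\setminus\supp\sigma_k$, so that $u_k$ is harmonic near $x$.
Both $t_k(x)=+\infty$ and $t_{k+1}(x)=-\infty$ would give $u_k(x)=-\infty$. Hence
$t_k(x)=t_{k+1}(x)$ is finite, and near $x$ we have
\[
0\le t_{k+1}-t_k=2u_k-u_{k-1}-u_{k+1}.
\]
The right-hand side is superharmonic and vanishes at $x$. It therefore vanishes
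near $x$, and $x$ is an interior point of $\Gamma_k$. This proves the first
claim.

For the connectedness we use an integrality argument, as in \cite{U1,De}. If
$\Gamma_k$ were disconnected, some smooth Jordan curve in $\Omega_k\cap\C$ would
have points of $\partial\Gamma_k$ on both sides. The $\sigma_k$-mass of its
interior would lie strictly between $0$ and $1$. But this mass is the winding
number of $G_k$ along the curve, which is an integer.

Finally, $u_j$ is concave in $j$. The mass $\sigma_j(\{x\})$ is the limit as
$\eps\to0$ of the mean of $u_j/\log\eps$ over $|\lam-x|=\eps$, so it is a convex
function of $j\in\Kb$ with values in $[0,1]$. If $\Gamma_k=\{x\}$, this function
equals $1$ at the interior index $k$, and hence everywhere. That is impossible,
since $x\in\Omega_j$ for some $j\in\Kb$.
\end{proof}

\subsection{The balayage equations}

We recall some potential theory. If $\nu,\nu'$ are positive measures of finite
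energy, then $I(\nu,\nu')$ is finite. If they also have equal mass, then
$I(\nu-\nu')\ge0$, with equality only for $\nu=\nu'$ \cite[Proposition 3.1]{HK}.

For $k\in\K$ let $\Bal_k$ denote balayage onto $\Gamma_k$. Thus
$\Bal_k\nu=\int\Bal_k\delta_x\,d\nu(x)$, where $\Bal_k\delta_x=\delta_x$ for
$x\in\Gamma_k$, and $\Bal_k\delta_x$ is the harmonic measure of $\Omega_k$ at $x$
for $x\in\Omega_k$. This operator preserves mass and has norm $1$. By
Lemma~\ref{lem:cont}, all boundary points of $\Omega_k$ are regular for the
Dirichlet problem. We therefore have the following standard facts, see
\cite[Chapter 4]{Ra} and \cite[Section II.4]{ST}.
\begin{itemize}
\item[(B1)] $\Bal_k\delta_y\to\delta_x$ weakly as $y\to x\in\Gamma_k$. For
$\phi\in C(\Cb)$ the function $H_k\phi(x)=\int\phi\,d\Bal_k\delta_x$ is
continuous on $\Cb$ and harmonic in $\Omega_k$. The adjoint of $H_k$ is $\Bal_k$.
\item[(B2)] For each positive measure $\nu$ there is a constant $c(\nu)$ with
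$U^{\Bal_k\nu}\le U^\nu+c(\nu)$ on $\Cb$, and equality holds on $\Gamma_k$. In
particular $\Bal_k$ preserves finiteness of the energy. For $x\in\Omega_k$ the
potential of $\Bal_k\delta_x$ is bounded.
\end{itemize}

\begin{lemma}\label{lem:bal}
Let $\nu,\eta$ be positive measures of equal mass, with
$\supp\nu\subset\Gamma_k$. If $U^\nu=U^\eta+\mathrm{const}$ on $\Gamma_k$ outside
a finite set, then $\nu=\Bal_k\eta$.
\end{lemma}

\begin{proof}
Let $\nu'=\Bal_k\eta$. By (B2), $U^\nu=U^{\nu'}+c$ on $\Gamma_k$ outside a finite
set. For $x\in\Omega_k$, (B2) and Fubini's theorem give
\[
U^\nu(x)=\int U^\nu\,d\Bal_k\delta_x-c(\delta_x)\|\nu\|,
\]
and the same holds for $\nu'$. As $\Bal_k\delta_x$ has no atoms, it follows that
$U^\nu=U^{\nu'}+c$ on $\Omega_k$ too. Taking Laplacians gives $\nu=\nu'$.
\end{proof}

By \eqref{diff} and \eqref{pot}, outside $E\cup\{\infty\}$ we have
$2U^{\sigma_k}-U^{\sigma_{k-1}}-U^{\sigma_{k+1}}=t_k-t_{k+1}+\mathrm{const}$.
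So Lemma~\ref{lem:bal} yields
\begin{equation}\label{balsys}
2\sigma_k=\Bal_k(\sigma_{k-1}+\sigma_{k+1}),\qquad k\in\K .
\end{equation}
The uniqueness of the solution rests on the next lemma. Its second step is the
usual argument for alternating projections \cite{Hal}. The compactness in the
first step turns this into an estimate in total variation. Let $\mathcal M_0$ be
the space of real measures on $\Cb$ with total mass zero.

\begin{lemma}\label{lem:contr}
Let $j_1,\dots,j_h\in\K$ be such that
$\Omega_{j_1}\cup\dots\cup\Omega_{j_h}=\Cb$, and let
$S=\Bal_{j_1}\cdots\Bal_{j_h}$. Then there is an $n\ge1$ such that
$\|S^n\eta\|\le\frac12\|\eta\|$ for all $\eta\in\mathcal M_0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\mathcal F\subset C(\Cb)$ be bounded. The family
$H_k\mathcal F$ is equicontinuous at each point of $\Omega_k$, by harmonicity.
It is also equicontinuous at each $x\in\Gamma_k$ at which $\mathcal F$ is. This
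follows from (B1) and
\[
H_k\phi(y)-H_k\phi(x)=\int(\phi-\phi(x))\,d\Bal_k\delta_y .
\]
Hence $H_{j_h}\cdots H_{j_1}\mathcal F$ is equicontinuous everywhere, and
$H_{j_h}\cdots H_{j_1}$ is a compact operator. Its adjoint $S$ is therefore
compact, and maps bounded weakly convergent sequences of measures to norm
convergent ones.

\emph{Step 2.} Let $\eta_0\in\mathcal M_0$ have a smooth density. Apply the
factors of $S,S^2,\dots$ one at a time, and call the results
$\eta_1,\eta_2,\dots$, so that $\eta_{nh}=S^n\eta_0$. These are differences of
positive measures of finite energy. If $\eta_i=\Bal_k\eta_{i-1}$, then $\eta_i$
is supported on $\Gamma_k$ and has mass zero, so $I(\eta_{i-1}-\eta_i,\eta_i)=0$
by (B2). Thus
\[
I(\eta_{i-1})=I(\eta_i)+I(\eta_{i-1}-\eta_i),
\]
and consequently $I(\eta_{i-1}-\eta_i)\to0$. Up to a constant, a smooth function
$\psi$ is the potential of a smooth element of $\mathcal M_0$. So
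$\int\psi\,d(\eta_{i-1}-\eta_i)\to0$ by the Cauchy--Schwarz inequality for $I$.
If $\psi$ is supported in one of $\Omega_{j_1},\dots,\Omega_{j_h}$, then
$\int\psi\,d\eta_i$ vanishes at least once in every $h$ steps, and so it tends to
$0$. A partition of unity and the bound $\|\eta_i\|\le\|\eta_0\|$ show that
$\eta_i\to0$ weakly. By Step 1, $\|S^n\eta_0\|\to0$.

\emph{Step 3.} Every $\eta\in\mathcal M_0$ is the weak limit of a bounded
sequence of smooth elements of $\mathcal M_0$, whose images under $S$ converge to
$S\eta$ in norm. Since $\|S\|\le1$, it follows that $\|S^n\eta\|\to0$ for all
$\eta\in\mathcal M_0$, uniformly on norm compact sets. The image under $S$ of the
unit ball of $\mathcal M_0$ is relatively compact, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $\hat\nu_k$, for $k\in\Kb$ with $|k|\le N$, be probability measures such that
\begin{equation}\label{balN}
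2\hat\nu_k=\Bal_k(\hat\nu_{k-1}+\hat\nu_{k+1}),\qquad k\in\K_N .
\end{equation}
Assume that $\hat\nu_{-q}=\delta_{\lam_1}$ if $q\le N$, and that
$\hat\nu_p=\delta_{\lam_2}$ if $p\le N$. Then
$\|\hat\nu_k-\sigma_k\|\le C(1+|k|)/N$, where $C$ depends only on $f$. If
$p,q\le N$, then $\hat\nu_k=\sigma_k$.
\end{proposition}

\begin{proof}
Put $d_k=\hat\nu_k-\sigma_k\in\mathcal M_0$. By \eqref{balsys},
\begin{equation}\label{dk}
2d_k=\Bal_k(d_{k-1}+d_{k+1}),\qquad k\in\K_N .
\end{equation}
So $\|d_k\|$ is a convex function of $k$ with values in $[0,2]$. If $p,q\le N$,
it vanishes at both ends and hence everywhere. For the estimate we may assume
that $N$ is large. If $q<\infty=p$, then $d_{-q}=0$ and convexity gives
$\|d_k\|\le2(k+q)/(N+q)$. The case $p<\infty=q$ is symmetric.

Let $p=q=\infty$. Convexity gives
\begin{equation}\label{conv}
\|d_k\|\le\|d_0\|+2|k|/N ,
\end{equation}
so it remains to bound $\|d_0\|$. For $L\le N$, iteration of \eqref{dk} yields
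\[
d_0=2^{-L}\sum\Bal_{j_0}\Bal_{j_1}\cdots\Bal_{j_{L-1}}d_{j_L},
\]
where the sum is over the $2^L$ paths with $j_0=0$ and $|j_{i+1}-j_i|=1$. By
Lemma~\ref{lem:EZ}, finitely many $\Omega_j$ cover $\Cb$. Take a path from $0$ to
$0$ that visits all these indices, and repeat it as often as
Lemma~\ref{lem:contr} requires. The resulting path has a length $L$ that depends
only on $f$, and its term in the sum has norm at most $\frac12\|d_0\|$. Bounding
the other terms by \eqref{conv}, we get
\[
\|d_0\|\le(1-2^{-L})\big(\|d_0\|+2L/N\big)+2^{-L-1}\|d_0\| .
\]
Hence $\|d_0\|\le2^{L+2}L/N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)--(c)}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By \cite[Theorem 3.4]{HK}, a vector equilibrium problem on the sphere with
finitely many positive masses has a unique minimizer, provided that the
interaction matrix is positive definite and each external field is lower
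semicontinuous and finite on a set of positive capacity. For $J_N$ the matrix is
tridiagonal with entries $-\frac12,1,-\frac12$. The $k$th field is the continuous
function $-U^{s_k}$ on the continuum $\Gamma_k$, and is $+\infty$ elsewhere. So
$J_N$ has a unique admissible minimizer $\vec\nu=\vec\nu^{\,N}$.

For the two boundary indices $k=-\min(q,N)$ and $k=\min(p,N)$, put
$\nu_k=m_k\omega$. Fix $k\in\K_N$ and let $\eta=\nu_{k-1}+\nu_{k+1}+s_k$, a
measure of mass $2m_k$. By (B2), $\frac12\Bal_k\eta$ has finite energy, so it is
an admissible $k$th component. Recall that $U^\omega$ is constant. As a function
of its $k$th component $\nu$ alone, $J_N$ therefore equals
\[
I(\nu)-I(\nu,\eta)+\mathrm{const}
=I\big(\nu-\tfrac12\Bal_k\eta\big)+\mathrm{const},
\]
where we used (B2) again. Hence
\begin{equation}\label{balnu}
2\nu_k=\Bal_k(\nu_{k-1}+\nu_{k+1}+s_k).
\end{equation}
Since $\Bal_k\tau_k=\tau_k$ and $s_k+2\tau_k=\tau_{k-1}+\tau_{k+1}$, equation
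\eqref{balnu} is equivalent to \eqref{balN} for $\hat\nu_k=\nu_k+\tau_k$. Now
Proposition~\ref{prop:stab} gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)--(b)]
The claims about $\Gamma_k$ follow from Lemmas~\ref{lem:EZ} and~\ref{lem:cont}.
The measures $\nu_k^N$ are positive, have mass $m_k$ and support in $\Gamma_k$,
and vanish on polar sets because their energy is finite. All these properties
pass to the norm limit $\mu_k$. This proves (a).

By \eqref{balsys}, $\vec\mu$ satisfies \eqref{balnu} for all $k\in\K$, and
\eqref{EL} follows from (B2). Conversely, let $\vec\nu$ be a vector of positive
measures with the prescribed supports and masses that satisfies \eqref{EL}. By
Lemma~\ref{lem:bal} it satisfies \eqref{balnu} for all $k\in\K$. So
Proposition~\ref{prop:stab} applies to $\nu_k+\tau_k$ for every $N$. Letting
$N\to\infty$ gives $\vec\nu=\vec\mu$.
\end{proof}

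\subsection{Proof of Theorem \ref{thm:main}(d)}

Now all $t_k$ are bounded and continuous. Every point of $\Cb$ lies in some
$\Omega_j$, where $U^{\mu_j}$ is continuous. By \eqref{diff} and \eqref{pot}, all
$U^{\mu_k}$ are then continuous on $\Cb$, so $\vec\mu$ is admissible.

The measure $e_k=\mu_k-\mu_{k-1}$ has mass zero and potential
$t_k+\mathrm{const}$. Its energy is thus the Dirichlet integral
\[
I(e_k)=\frac1{2\pi}\int_\C|\nabla t_k|^2\,d^2\lam .
\]
The gradient vanishes almost everywhere on the level sets $t_k=\log r$ and
$t_k=\log R$. Near any other point of $\C\setminus Z$, the root $z_k$ is a
holomorphic inverse branch of $f$ and $|\nabla t_k|=|z_k'/z_k|$. Summing over $k$
and substituting $\lam=f(z)$, we obtain
\[
\sum_{k\in\Z}I(e_k)
=\frac1{2\pi}\int_\C\ \sum_{z\in\An,\ f(z)=\lam}\frac{d^2\lam}{|zf'(z)|^2}
=\frac1{2\pi}\int_{\An}\frac{d^2z}{|z|^2}=\log\frac Rr .
\]
This gives the value of $J(\vec\mu)$.

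Let $\vec\nu$ be admissible with $J(\vec\nu)<\infty$, and put $d_k=\nu_k-\mu_k$.
By \eqref{EL} we have $I(d_k,e_k)=I(d_k,e_{k+1})$, so
\[
\sum_{k=-N+1}^NI(d_k-d_{k-1},e_k)=I(d_N,e_N)-I(d_{-N},e_{-N}).
\]
The series $\sum I(d_k-d_{k-1})$ converges, which implies $I(d_{\pm N})=O(N)$.
The series $\sum I(e_k)$ converges too, so $N(I(e_N)+I(e_{-N}))\to0$ along a
subsequence. Along this subsequence the right-hand side tends to $0$, by the
Cauchy--Schwarz inequality. Therefore
\[
J(\vec\nu)=J(\vec\mu)+\frac12\sum_{k\in\Z}I(d_k-d_{k-1})\ge J(\vec\mu).
\]
In case of equality all $d_k$ coincide. They are then supported in
$\bigcap_k\Gamma_k=\emptyset$, and so $\vec\nu=\vec\mu$. \qed

\section{Proof of Theorem \ref{thm:eig}}\label{sec:eig}

Replacing $f(z)$ by $f(1/z)$ transposes the matrices and changes $(k,t,r,R)$ into
$(-k,-t,1/R,1/r)$. We use this symmetry several times.

\subsection{Growth of the determinants}

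Write $T(c)=(c_{i-j})_{i,j\ge0}$ for the Toeplitz operator on $\ell^2$ with
continuous symbol $c$. Let $X$ be the sum of $T(c)$ and a bounded operator of
finite rank, and let $X_n$ be its leading $n\times n$ section. We need three
classical facts \cite[Chapters 1, 2 and 5]{BS}.
\begin{itemize}
\item[(T1)] $T(c)$ is invertible if $c$ has no zeros and winding number $0$.
\item[(T2)] If $T(c)$ and $X$ are invertible, then $X_n$ is invertible for large
$n$ and the norms of the inverses are bounded.
\item[(T3)] For continuous $\phi$, the average of $\phi$ over the singular values
of $X_n$ tends to the mean of $\phi(|c|)$ over $\T$. This is the Avram--Parter
theorem; the finite rank term does not matter, by interlacing.
\end{itemize}
The next lemma is a Szeg\H{o} limit theorem on a circle that may be separated
from $\T$ by poles. Related asymptotics for meromorphic symbols occur in
Laurent--Pad\'e approximation \cite{Bu}.

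\begin{lemma}\label{lem:szego}
For all $k\in\Z$ and $\lam\in\C$ we have
$\limsup_n\frac1n\log|P_{k,n}(\lam)|\le u_k(\lam)$. If $\lam\in\Omega_k$, then
$\frac1n\log|P_{k,n}(\lam)|\to u_k(\lam)$, and some neighborhood of $\lam$
contains no zero of $P_{k,n}$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\rho=e^t\in(r,R)$, $\rho\ne1$, be such that $f-\lam$ has no zeros or poles
on $|z|=\rho$. By symmetry we may assume that $\rho>1$. Let
$Q(z)=\prod(1-z/\gamma)$, where $\gamma$ runs through the poles of $f$ in
$1<|z|<\rho$ with multiplicity. Put $a=z^{-k}(f-\lam)$ and $b=Qa$. On
$1\le|z|\le\rho$ the function $Q/B$ is holomorphic and free of zeros. It has
winding number $0$, and $\log|Q/B|$ has mean $0$ on each circle. So
$b=z^{-k}A_\lam Q/B$ is holomorphic on this closed annulus. On $|z|=\rho$ it has
winding number $W(\lam,t)-k$, and $\log|b|$ has mean $M(\lam,t)-kt$.

With Fourier coefficients taken on $\T$, we have
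\[
\big(T(Q)T(a)\big)_{ij}=b_{i-j}-\sum_{l\ge1}Q_{i+l}\,a_{-l-j},\qquad i,j\ge0 .
\]
The last sum is bounded, and it vanishes for $i\ge\deg Q$. Multiply the $(i,j)$
entry by $\rho^{i-j}$. The result is an operator $X$ that differs from
$T(b(\rho\,\cdot))$ by a bounded operator of finite rank. Since $T(Q)$ is lower
triangular with unit diagonal, $\det X_n=P_{k,n}(\lam)$. Applying (T3) to
$\phi(x)=\log\max(x,\eps)$ with small $\eps$ gives
\[
\limsup_{n\to\infty}\frac1n\log|P_{k,n}(\lam)|\le M(\lam,t)-kt .
\]
The allowed values of $t$ are dense, so the first claim follows.

If $\lam\in\Omega_k$, choose $t$ with $W(\lam,t)=k$. Then
$M(\lam,t)-kt=u_k(\lam)$, and $T(b(\rho\,\cdot))$ is invertible by (T1). So $X$
is Fredholm of index $0$. We show that it is injective. Let
$(\rho^jx_j)_{j\ge0}$ be in its kernel, so that $x(z)=\sum x_jz^j$ lies in the
Hardy space $H^2$ of the disk $|z|<\rho$. Then $T(a)$ annihilates $(x_j)$. This
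means that the Laurent series of $ax$ on $\T$ has only negative powers, so $ax$
continues holomorphically to $|z|\ge1$. Hence $x$ vanishes at the poles of $a$ in
$1<|z|<\rho$, at least to their order, and $x/Q$ lies in the same Hardy space.
But $b\cdot(x/Q)=ax$ has only negative powers, so $x/Q$ gives an element of the
kernel of $T(b(\rho\,\cdot))$. Thus $x=0$.

By (T2), the singular values of $X_n$ are bounded away from $0$ for large $n$.
So (T3) gives the limit. The lower bound on the singular values persists near
$\lam$, because $X$ depends continuously on $\lam$ in operator norm.
\end{proof}

The maximality of $\An$ enters through the following converse. The first step of
its proof is Hadamard's argument for Hankel determinants \cite{Ha}, and the
second follows Baxter \cite{Ba}.

\begin{lemma}\label{lem:had}
Fix $\lam\in\C$ and put $L_j=\limsup_n|P_{j,n}(\lam)|^{1/n}$. If
$L_{k-1}L_{k+1}<L_k^2$ and $L_{k+1}<L_k$, then $R\ge L_k/L_{k+1}$.
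\end{lemma}

\begin{proof}
\emph{Step 1: $|P_{k,n}|^{1/n}\to L_k$.} The Desnanot--Jacobi identity reads
\[
P_{k,n+1}P_{k,n-1}=P_{k,n}^2-P_{k-1,n}P_{k+1,n}.
\]
Put $D_n=|P_{k,n}|/L_k^n$. For every sufficiently small $\delta>0$ we then have
\begin{equation}\label{DJ}
D_{n+1}D_{n-1}\ge D_n^2-e^{-5\delta n}\quad\text{for large }n.
\end{equation}
The sequence $D_ne^{\delta n}$ is unbounded. So there are arbitrarily large $n_0$
with $D_{n_0}\ge e^{-\delta n_0}$ and $D_{n_0-1}\le e^\delta D_{n_0}$. Take $n_0$
so large that \eqref{DJ} holds for $n\ge n_0$ and
$\prod_{j\ge n_0}(1-e^{-\delta j})\ge e^{-\delta}$. We claim that for $n\ge n_0$,
\[
D_n\ge e^{-2\delta n},\qquad
\frac{D_{n-1}}{D_n}\le e^\delta\prod_{j=n_0}^{n-1}(1-e^{-\delta j})^{-1}
\le e^{2\delta}.
\]
If this holds for $n$, then \eqref{DJ} gives
$D_{n+1}D_{n-1}\ge(1-e^{-\delta n})D_n^2>0$. This yields the second inequality
for $n+1$, and then the first. As $\delta$ is arbitrarily small, Step 1 follows.

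\emph{Step 2.} Let $a=z^{-k}(f-\lam)$. For large $n$ the matrix $T_n(a)$ is
invertible. So there is a unique polynomial $\Phi_n$ of degree at most $n$, with
$\Phi_n(0)=1$, such that the Fourier coefficients of $a\Phi_n$ with indices
$1,\dots,n$ vanish. Likewise there is a unique polynomial $\Psi_n$ in $1/z$ of
degree at most $n$, with $\Psi_n(\infty)=1$, such that the coefficients of
$a\Psi_n$ with indices $-1,\dots,-n$ vanish. Let $x_n$ be the coefficient of
$z^n$ in $\Phi_n$, and $y_n$ that of $z^{-n}$ in $\Psi_n$. Cramer's rule gives
\[
x_n=\pm P_{k+1,n}/P_{k,n},\qquad y_n=\pm P_{k-1,n}/P_{k,n}.
\]
The uniqueness of $\Phi_{n-1}$ and $\Psi_{n-1}$ gives
\[
\Phi_n-x_nz^n\Psi_{n-1}=\Phi_{n-1},\qquad
\Psi_n-y_nz^{-n}\Phi_{n-1}=\Psi_{n-1}.
\]
Take any $\rho$ with $\max(1,L_{k-1}/L_k)<\rho<L_k/L_{k+1}$. By Step 1,
$\sum(|x_n|\rho^n+|y_n|\rho^{-n})<\infty$. The recurrences show that $\Phi_n$ and
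$\Psi_n$ are uniformly bounded on $|z|=\rho$, and then that $\Phi_n$ converges
uniformly on $|z|\le\rho$. The limit $\Phi$ satisfies $\Phi(0)=1$. The Laurent
series of $a\Phi$ on $\T$ has no positive powers, so $a\Phi$ is holomorphic in
$|z|\ge1$. Hence $a=(a\Phi)/\Phi$ is meromorphic in $1\le|z|<\rho$, and
$R\ge\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eig}(a)--(c)}

Let $k\in\K$ and $\lam\in\C\setminus(E\cup Z)$. Since $\lam\notin Z$, the values
of $W(\lam,\cdot)$ are consecutive integers. Since $\lam\notin E$, one of the
following cases occurs, where the formulas for $u_j$ come from \eqref{diff}.
\begin{itemize}
\item[(i)] $\lam\in\Omega_k$.
\item[(ii)] $R<\infty$ and $w=\max_tW(\lam,t)<k$. Then $\lam\in\Omega_w$, and
$u_j=u_w-(j-w)\log R$ at $\lam$ for all $j\ge w$.
\item[(iii)] $r>0$ and $w=\min_tW(\lam,t)>k$. Then $\lam\in\Omega_w$, and
$u_j=u_w+(w-j)\log r$ at $\lam$ for all $j\le w$.
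\end{itemize}
Cases (ii) and (iii) are exchanged by the symmetry $z\mapsto1/z$. We write
$v_n=\frac1n\log|P_{k,n}|$, and note that
\begin{equation}\label{upper}
v_n(\lam)\le\log\big(|\lam|+\max_\T|f|\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:eig}(a)]
Lemma~\ref{lem:szego} gives the inclusion, and \eqref{limsup} in case (i). In
case (ii) it gives $L_w=e^{u_w}$, and $L_j\le e^{u_j}$ for all $j$. Suppose that
$L_j=e^{u_j}$ for some $j\ge w$, but $L_{j+1}<e^{u_{j+1}}=L_j/R$. By
\eqref{def:u} we have $u_{j-1}\le u_j+\log R$, so $L_{j-1}\le RL_j$. Then
Lemma~\ref{lem:had} applies and gives $R\ge L_j/L_{j+1}>R$, a contradiction. By
induction $L_k=e^{u_k}$, and \eqref{limsup} is proved.

Now suppose that $\sigma_{k,n}\to\sigma$ weakly. Any $n$ with $P_{k,n}\equiv0$ is
left out, which does not affect \eqref{limsup}. With
$\ell=\frac12\log(1+|\lam|^2)$ we have $v_n=\ell-U^{\sigma_{k,n}}+c_n$ for
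constants $c_n$. Integrating \eqref{upper} against $\omega$ shows that
$c=\limsup c_n<\infty$. The kernel is lower semicontinuous, so
$\liminf U^{\sigma_{k,n}}\ge U^\sigma$. By \eqref{limsup},
\[
u_k\le\ell-U^\sigma+c\quad\text{almost everywhere},
\]
and in particular $c$ is finite. Moreover $U^{\sigma_{k,n}}\to U^\sigma$ in
$L^1(\omega)$. Along a suitable subsequence this convergence holds almost
everywhere and $c_n\to c$, which gives the opposite inequality. By \eqref{pot},
$\sigma=\sigma_k$.
\end{proof}

For the weak convergence in (b) and (c) it suffices to prove that $v_n\to u_k$
almost everywhere. Indeed, \eqref{upper} and the compactness theorem for
subharmonic functions \cite[Theorem 3.2.12]{Ho} then give convergence in
$L^1_{\mathrm{loc}}(\C)$. Taking Laplacians, we get $\sigma_{k,n}\to\sigma_k$ on
test functions with compact support in $\C$. All the measures have mass $1$, so
the convergence is weak on $\Cb$.

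\begin{proof}[Proof of Theorem \ref{thm:eig}(b)]
If $r=0$ and $R=\infty$, only case (i) occurs. So $\Gamma_k\cap\C\subset E\cup Z$
has area zero. If $\Gamma_k$ has area zero, then $v_n\to u_k$ almost everywhere
by Lemma~\ref{lem:szego}, and hence $\sigma_{k,n}\to\sigma_k$. Moreover
$\Gamma_k=\partial\Gamma_k\subset\supp\sigma_k$ by Lemma~\ref{lem:cont}. Thus
$\Gamma_k\cap\C\subset\liminf\mathrm{sp}_kT_n(f)$, and (a) gives the remaining
inclusion.
\end{proof}

For (c) we expand the determinant in the entries near a corner. Corner entries
play a similar role for perturbations by noise matrices, see \cite{BZ}.

\begin{proof}[Proof of Theorem \ref{thm:eig}(c)]
Almost surely all Fourier coefficients of $\tilde f$ are non-zero, so $\tilde f$
satisfies \eqref{standing}. It is meromorphic in $\An$, so its radii satisfy
$\tilde r\le r$ and $\tilde R\ge R$. In this proof $P_{k,n}$, $u_k$ and $v_n$
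refer to $\tilde f$.

Fix $\lam\in\C$ and integers $k$ and $h\ge1$. For $n>h$ put $j=n-h+k$. In the
matrix $T_n(z^{-k}(\tilde f-\lam))$ the variable $\xi_j$ occurs only in the $h$
entries $(n-h+i,i)$, $1\le i\le h$. Deleting their rows and columns leaves a
matrix with determinant $P_{k-h,n-h}(\lam)$. So $P_{k,n}(\lam)$ is a polynomial
in $\xi_j$ of degree at most $h$, in which $\xi_j^h$ has coefficient
$\pm\eps_j^hP_{k-h,n-h}(\lam)$. Condition on the other variables. If this
coefficient is non-zero, the probability that $\xi_j$ lies within $1/n$ of a root
is at most $h/n^2$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{corner}
|P_{k,n}(\lam)|\ge(\eps_{n-h+k}/n)^h\,|P_{k-h,n-h}(\lam)|
\quad\text{for all large }n.
\end{equation}
By Fubini's theorem, almost surely \eqref{corner} and its mirror image under
$z\mapsto1/z$ hold for almost every $\lam$ and for all $k$ and $h$.

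Fix such a realization and such a $\lam\notin E\cup Z$. In case (i),
$v_n(\lam)\to u_k(\lam)$ by Lemma~\ref{lem:szego}. In case (ii), take $h=k-w$ in
\eqref{corner} and apply Lemma~\ref{lem:szego} to $P_{w,n-h}$. This gives
\[
\liminf_{n\to\infty}v_n(\lam)\ge u_w(\lam)-h\log R
\ge u_w(\lam)-h\log\tilde R=u_k(\lam).
\]
The matching upper bound is in Lemma~\ref{lem:szego}, and case (iii) is
symmetric. So $v_n\to u_k$ almost everywhere.
\end{proof}

\section{Examples}\label{sec:ex}

In both examples $q=1$, $\lam_1=\infty$, $k_1=1$ and $p=\infty$. Thus
$\K=\{0,1,2,\dots\}$, each $\mu_k=\sigma_k$ has mass $1$, and the only point
charge is $s_0=\delta_\infty$.

\begin{example}
Let $f(z)=e^z/z$, so that $\An=\C\setminus\{0\}$. The roots of $f(z)=\lam$
satisfy $\operatorname{Re}z=\log|\lam z|$. Distinct roots of equal modulus are
therefore complex conjugates, and then $\lam$ is real. The only multiple root is
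$z=1$, for $\lam=e$. There is one real root for $\lam<0$, none for $0<\lam<e$,
and two for $\lam>e$. The inequality $|\operatorname{Re}z|\le|z|$ and Rouch\'e's
theorem on $\T$ show that the real roots have smaller modulus than the others.
Hence
\[
\Gamma_0=[0,e],\qquad \Gamma_1=\Gamma_3=\dots=[-\infty,0],\qquad
\Gamma_2=\Gamma_4=\dots=[0,+\infty].
\]
By Theorems~\ref{thm:main} and~\ref{thm:eig}(b), the limiting eigenvalue
distribution is the component $\mu_0$ of the unique solution of \eqref{EL} on
this infinite chain of intervals.
\end{example}

\begin{example}\label{ex:lem}
Let $f(z)=\frac2z\sqrt{1+z^2/4}$, so that $r=0$ and $R=2$. This is the Toeplitz
form of a known example from the theory of Faber polynomials, see \cite{KS}.
Since $f^2=1+4/z^2$, the equation $f(z)=\lam$ has one root in $\An$ if
$|\lam^2-1|>1$, and none otherwise. So
\[
\Gamma_0=\{|\lam^2-1|\le1\},\qquad \Gamma_k=\Cb\quad(k\ge1),\qquad
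u_0(\lam)=\tfrac12\log^+|\lam^2-1|,
\]
and $\mu_0$ is the equilibrium measure of the lemniscate $|\lam^2-1|=1$.

The matrix $T_n(f)$ is of Hessenberg form, and $P_{0,n}(\lam)$ equals
$(-1)^n2^{n+1}$ times the coefficient of $z^{n+1}$ in $1/(f-\lam)$. The even part
of $1/(f-\lam)$ is
\[
\frac{\lam}{f^2-\lam^2}=\lam\sum_{j\ge0}(\lam^2-1)^j(z^2/4)^{j+1}.
\]
Hence $P_{0,2j+1}(\lam)=-\lam(\lam^2-1)^j$, and
$\sigma_{0,2j+1}\to\frac12(\delta_1+\delta_{-1})\neq\mu_0$. By
Theorem~\ref{thm:eig}(a), the full sequence $\sigma_{0,n}$ has no limit. So the
convergence in Theorem~\ref{thm:eig}(b)--(c) does not extend to all analytic
symbols.

The truncated problem can also be solved here. By \eqref{balnu}, $\nu_k^N$ is an
affine function of $k$ for $0\le k\le N$, with $\nu_N^N=\omega$. The equation for
$k=0$, together with $\Bal_0\delta_\infty=\mu_0$, then gives
\[
\nu_0^N-\mu_0=\frac{\Bal_0\omega-\mu_0}{N+1}.
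\]
The numerator is not zero, because it charges the interior of $\Gamma_0$. The
order $1/N$ in Theorem~\ref{thm:main}(c) is therefore sharp.
\end{example}

\end{document}
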